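\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, latexsym}

\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Actions of prescribed growth]{Actions of prescribed growth of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to multiplicative constants, the growth functions of all infinite transitive actions of a non-elementary cubulated hyperbolic group $G$. If $\la$ is the growth rate of $G$, they are the partial sums of the sequences $s\geq 1$ with $s(n+1)\leq \la s(n)$. Each of them is realized by a faithful action in which every element has only finite orbits. In particular, this describes the volume growth of the infinite covers of any closed hyperbolic $3$-manifold. For an arbitrary non-elementary hyperbolic group we find $\mu<\la$ such that every function $f$ with $\mu\leq f(n+1)/f(n)\leq\la$ is realized in the same way.
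\end{abstract}

\subjclass[2020]{20F67, 20F69, 20F50}
\maketitle

\section{Introduction}
Let a group $G$ with a finite generating set act transitively on a set $X$. The growth function of the action counts the points that can be reached from a base point by elements of length at most $n$. The inverse problem asks which functions arise in this way, and which of them are compatible with finiteness conditions of Burnside type.

For a free group with a free basis the growth functions were described by Bahturin and Olshanskii \cite{BO}. They also found actions of \emph{maximal growth}, that is, of growth comparable to that of the group, in which every element has only finite orbits. Chaynikov \cite{Ch} proved that every non-elementary hyperbolic group has such an action. This realizes one function, the largest. Here we solve the whole inverse problem for cubulated hyperbolic groups, and we solve it in a range below the maximum for all hyperbolic groups.

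We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants. The argument is not rescaled, so this relation distinguishes $\la^n$ from $\la^n/\log n$. The balls of a non-elementary hyperbolic group have size $\asymp\la^n$, where $\la>1$ is the growth rate \cite{Coo}. We call a function $f$ \emph{admissible} if
\begin{equation}\label{adm}
f(n)\asymp s(0)+\dots+s(n),\qquad\text{where } s(i)\geq 1 \text{ and } s(i+1)\leq\la s(i) \text{ for all } i.
\end{equation}
A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Examples include finitely presented $C'(1/6)$ groups \cite{Wise} and the fundamental groups of closed hyperbolic $3$-manifolds \cite{BW,KM}. Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a non-elementary cubulated hyperbolic group with any finite generating set. For a positive function $f$ the following are equivalent:

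(1) $f\asymp$ the growth function of a transitive action of $G$ on an infinite set;

(2) $f$ is admissible;

(3) $f\asymp$ the growth function of a faithful transitive action of $G$ in which every orbit of every element is finite.
\end{thm}

For example, one can realize $n^\alpha$ for $\alpha\geq1$, $\exp(n^\alpha)$ for $0<\alpha<1$, and $\nu^nn^\alpha$ for $1<\nu<\la$ and any real $\alpha$. There is also an action whose growth is $O(n)$ along one sequence of radii and exceeds $\la^n/\log n$ along another.

Theorem \ref{main} fails for hyperbolic groups with property (T), and even for some hyperbolic free products (remark \ref{sharp}). Its upper range survives without any extra assumption.

\begin{thm}\label{general}
Let $G$ be a non-elementary hyperbolic group with any finite generating set. There exists $\mu\in(1,\la)$ with the following property. If $f>0$ and $\mu f(n)\leq f(n+1)\leq\la f(n)$ for all $n$, then $G$ has a faithful transitive action of growth $\asymp f$, with free point stabilizers, in which every orbit of every element is finite.
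\end{thm}

The case $f(n)=\la^n$ gives theorem 1.1 of \cite{Ch}. The functions $\la^n/\log n$ and $\la^{n-\sqrt n}$, and $\nu^nn^\alpha$ for $\mu<\nu<\la$, are also covered. We do not determine the best $\mu$ for a general $G$.

We prove both theorems for the length function of any proper cocompact action on a proper geodesic space. This gives the first of two corollaries.

\begin{coro}\label{manifolds}
Let $M$ be a closed hyperbolic $3$-manifold. A function of $n\geq1$ is $\asymp$ to the volume of the ball of radius $n$ about some point of an infinite-sheeted connected cover of $M$ if and only if it is admissible with $\la=e^2$. The cover can be chosen so that the preimage of every closed geodesic is a union of closed geodesics.
\end{coro}

\begin{coro}\label{modules}
Let $G$ be as in theorem \ref{main} and let $k$ be a field. Up to $\asymp$, the growth functions of the infinite-dimensional cyclic $k[G]$-modules are exactly the admissible functions.
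\end{coro}

The related results on hyperbolic groups that we know of concern exponential rates. A quotient by an infinite normal subgroup has rate less than $\la$ \cite{AL}, and such rates can approach $\la$ \cite{Cou,DY}. The rates of subgroups are studied in \cite{CLWY}. At the other extreme, the embeddings of Salo \cite{Salo} give faithful actions of linear growth for right-angled Artin groups. Grimaldi and Pansu \cite{GP} prescribe the coarse growth type of a manifold of bounded geometry by gluing pieces along a tree. Our proof of theorem \ref{main} also glues along a tree, but the local geometry is fixed and distances have to be controlled up to an additive constant.

\section{Hyperbolic spaces and hyperbolic groups}\label{prelim}
{\bf Hyperbolic spaces.} We refer to \cite{BH} for background. Throughout, a non-elementary hyperbolic group $G$ acts properly and cocompactly by isometries on a proper geodesic space $\XX$ with base point $o$. The main example is a Cayley graph. We write $\abs{x-y}$ for the distance, $[x,y]$ for a geodesic, and
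$$(x,y)_z=\tfrac12(\abs{x-z}+\abs{y-z}-\abs{x-y}),\qquad \abs x=\abs{x-o},\qquad (x,y)=(x,y)_o.$$
In metric expressions an element $g\in G$ stands for the point $go$. We put $B_R=\{g\in G : \abs g\leq R\}$. Fix an integer $\delta\geq 1$ with the following properties.

{\bf (H1)} $(x,y)_w\geq\min\{(x,z)_w,(z,y)_w\}-\delta$ for all $x,y,z,w$.

{\bf (H2)} Points of $[w,x]$ and $[w,y]$ at the same distance $t\leq(x,y)_w$ from $w$ are within $\delta$ of each other.

{\bf (H3)} Every point is within $\delta$ of the orbit $Go$.

{\bf (H4)} For every $L$ there is a set $F\subset G$ of three elements of length at least $L$ such that, for all $x,y\in\XX$, some $r\in F$ satisfies $(x,r)\leq\delta$ and $(y,r^{-1})\leq\delta$.

To obtain (H4), take $b_1,b_2,b_3$ of infinite order with disjoint pairs of fixed points at infinity. The products $(b_i^k,b_j^k)$ with $i\neq j$ and $k\in\mathbb Z$ are bounded by an integer $\kappa$. By (H1), each of the inequalities $(x,b_i^k)>\kappa+\delta$ and $(y,b_i^{-k})>\kappa+\delta$ holds for at most one $i$. So we take $F=\{b_1^k,b_2^k,b_3^k\}$ and replace $\delta$ by $\kappa+\delta$.

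By (H2), a point $w$ is within $(x,y)_w+\delta$ of $[x,y]$, and each side of a geodesic quadrilateral is within $2\delta$ of the union of the other three. The next lemma is standard; we prove it to fix the constants.

\begin{lemm}\label{chain}
Suppose that $(x_{i-1},x_{i+1})_{x_i}\leq\kappa$ for $0<i<k$, and $\abs{x_i-x_{i+1}}>2\kappa+3\delta$ for $0<i<k-1$. Then:

(i) $(x_0,x_{i+1})_{x_i}\leq\kappa+\delta$ and $(x_{i-1},x_k)_{x_i}\leq\kappa+\delta$ for $0<i<k$;

(ii) $\abs{x_0-x_k}\geq\sum_{i<k}\abs{x_i-x_{i+1}}-2(k-1)(\kappa+\delta)$;

(iii) $[x_0,x_k]$ lies within $\kappa+5\delta$ of the union of the segments $[x_i,x_{i+1}]$.
\end{lemm}
{\bf Proof} The first inequality of (i) holds for $i=1$. If it holds for $i-1$, then
$$(x_0,x_{i-1})_{x_i}=\abs{x_{i-1}-x_i}-(x_0,x_i)_{x_{i-1}}>\kappa+2\delta,$$
and (H1) gives it for $i$. The second inequality is symmetric, and (ii) follows by summation. The displayed inequality, (i) and (H1) give $(x_0,x_k)_{x_i}\leq\kappa+2\delta$. So $x_i$ is within $\kappa+3\delta$ of a point $y_i\in[x_0,x_k]$, where $y_0=x_0$ and $y_k=x_k$. The subsegments $[y_i,y_{i+1}]$ cover $[x_0,x_k]$, and thinness of quadrilaterals gives (iii). $\Box$

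\medskip
{\bf Hyperbolic groups.} By \cite[th\'eor\`eme 7.2]{Coo} there is $\la>1$ such that $\#B_R\asymp\la^R$ for $R\geq0$. The stable length $\norm g=\lim\abs{g^m}/m$ is invariant under conjugation, and $\abs{gx-x}\geq\norm g$ for all $x\in\XX$.

Given a subgroup $H$, the \emph{height} $\hgt(x)$ of a point $x$ is its distance to $Ho$. For $u\in G$ it equals the length of a shortest element of $Hu$, and we also call it the height of this coset. The subgroup $H$ is \emph{$\rho$-quasiconvex} if $\hgt\leq\rho$ on all geodesics with ends in $Ho$. In that case thinness of quadrilaterals gives
\begin{equation}\label{convex}
\hgt(z)\leq\max\{\rho,\hgt(x),\hgt(y)\}+2\delta\qquad\text{for } z\in[x,y].
\end{equation}

\begin{lemm}\label{fixed}
If $H$ is quasiconvex, then an element $x$ of infinite order fixes only finitely many points of $H\backslash G$.
\end{lemm}
{\bf Proof} The powers of $x$ form a quasigeodesic, so $o$ is within some $K=K(x)$ of every segment $[x^{-m},x^m]$. If $Hux=Hu$, then $ux^{\pm m}$ have the same height as $u$. Consider the quadrilateral formed by $ux^{\pm m}$ and their nearest points in $Ho$. For large $m$ its thinness gives $\hgt(u)\leq K+2\delta+\rho$, where $\rho$ is the quasiconvexity constant. $\Box$

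\medskip
We quote theorem 4.6 of \cite{Ch}, which extends a theorem of Arzhantseva \cite{Arzh}. Here $E(x)$ is the maximal virtually cyclic subgroup containing $x$.

\begin{thm}[\cite{Ch}]\label{freeprod}
Let $H$ be quasiconvex, and let $x$ be an element of infinite order with $E(x)\cap H=\{1\}$. Then for some $t_0>0$ the subgroup $\langle H,x^{t_0}\rangle$ is quasiconvex and canonically isomorphic to $H*\langle x^{t_0}\rangle$.
\end{thm}

\begin{coro}\label{long}
Let $H$ be torsion-free and quasiconvex, and suppose that no positive power of $x$ lies in $H$. For every $L$ there is $t>0$ such that all elements of $Hx^tH$ have stable length at least $L$.
\end{coro}
{\bf Proof} The group $E(x)\cap H$ is finite, hence trivial. Let $\chi:H*\langle x^{t_0}\rangle\to\mathbb Z$ kill $H$ and send $x^{t_0}$ to $1$. Quasiconvex subgroups are undistorted, so $\norm g\geq c\abs{\chi(g)}$ for some $c>0$. Take for $t$ a large multiple of $t_0$. $\Box$

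\medskip
{\bf Cube complexes.} Suppose that $G$ acts properly and cocompactly on a CAT(0) cube complex $\QQ$. Given a subgroup $G_0$, we define the \emph{colour} of an edge to be the $G_0$-orbit of its dual hyperplane. The next statement combines \cite[theorem 1.1]{Ag} with \cite[proposition 3.10]{HW}.

\begin{thm}[\cite{Ag,HW}]\label{special}
There is a torsion-free subgroup $G_0$ of finite index in $G$, no element of which exchanges the two sides of a hyperplane, such that:

(S1) distinct edges at a vertex have distinct colours;

(S2) two edges at a vertex span a square whenever their colours occur on adjacent sides of some square.
\end{thm}

\begin{thm}[{\cite[theorem H]{Hag}}]\label{hull}
For every $K$ there is $K'$ such that the combinatorial convex hull of any $K$-quasiconvex set of vertices of $\QQ$ lies within $K'$ of this set.
\end{thm}

\section{Growth of actions}\label{actions}
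We identify a transitive right action with the action on $H\backslash G$, where $H$ is the stabilizer of the base point. Its growth function $f_H(n)$ is the number of cosets of height at most $n$; it vanishes for $n<0$. Every element has only finite orbits if and only if $H$ satisfies the \emph{Burnside condition}: it contains a positive power of every element of $G$. We put
$$a_H(n)=f_H(n)-f_H(n-3\delta),\qquad \Delta(H)=\liminf_{n\to\infty}\la^{-n}f_H(n),$$
where $n$ runs over the integers. We call $\Delta(H)$ the \emph{density} of the action.

\begin{lemm}\label{annuli}
There is $c_1$ such that, for every subgroup $H$ and all $n,m\geq0$,
$$f_H(n+m)-f_H(n-3\delta)\leq c_1\la^ma_H(n).$$
In particular $\Delta(H)\leq c_1\la^{-n}a_H(n)$, and $a_H(n)\geq1$ if $H$ has infinite index.
\end{lemm}
{\bf Proof} Let $v$ be shortest in $Hv$, with $n<\abs v\leq n+m$. Choose $u\in G$ within $\delta$ of the point of $[o,v]$ at distance $n-\delta$ from $o$; if $n<\delta$, take $u=1$. Then $Hu$ is counted by $a_H(n)$, and $u^{-1}v\in B_{m+2\delta}$. So the left side is at most $a_H(n)(1+\#B_{m+2\delta})$. $\Box$

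\begin{prop}\label{necessary}
If $H$ has infinite index, then $f_H$ is admissible.
\end{prop}
{\bf Proof} Put $s(n)=\min_{0\leq i\leq n}\la^{n-i}a_H(i)$. Then $s\geq1$ and $s(n+1)\leq\la s(n)$. Lemma \ref{annuli} gives $s\leq a_H\leq c_1s$. Finally, $f_H(n)\leq\sum_{i\leq n}a_H(i)\leq3\delta f_H(n)$. $\Box$

\begin{rem}\label{index}
Let $H\leq G_1\leq G$, with $G_1$ of finite index. The number $f'(n)$ of cosets $Hg$ with $g\in G_1\cap B_n$ satisfies $f'\asymp f_H$.
\end{rem}
{\bf Proof} Let $K$ bound the lengths in a transversal of $G_1$. Then $f'(n)\leq f_H(n)\leq[G:G_1]f'(n+K)$, and $f_H(n+K)\asymp f_H(n)$ by lemma \ref{annuli}. $\Box$

\medskip
In view of proposition \ref{necessary}, theorems \ref{general} and \ref{main} follow from the next two statements.

\begin{thm}\label{generalH}
There is $\mu\in(1,\la)$ with the following property. If $f>0$ and $\mu f(n)\leq f(n+1)\leq\la f(n)$ for all $n$, then some free subgroup $H$ satisfies the Burnside condition, has trivial normal core, and has $f_H\asymp f$.
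\end{thm}

\begin{thm}\label{mainH}
If $G$ is cubulated and $f$ is admissible, then some subgroup $H$ satisfies the Burnside condition, has trivial normal core, and has $f_H\asymp f$.
\end{thm}

The following remark is not used later. Its second part applies an argument of Glasner and Monod \cite{GM}.

\begin{rem}\label{sharp}
If $G$ has property (T), then no infinite transitive action of $G$ has subexponential growth. The same holds for some hyperbolic group of the form $A*A$.
\end{rem}
{\bf Proof} Subexponential growth gives almost invariant unit vectors in $\ell^2(H\backslash G)$, which has no non-zero invariant vector. This proves the first claim. By the preprint \cite{OAI} and \cite[theorem 1.2]{KW}, there is an infinite hyperbolic group without non-trivial finite quotients. By \cite{Olsh} it has an infinite hyperbolic quotient $A$ with property (T). An almost invariant vector for $A*A$ is close to an invariant vector of each factor. These two vectors are supported on the fixed points of the respective factors, and their supports meet. So $A*A$ has a fixed point, a contradiction. $\Box$

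\section{Proof of theorem \ref{generalH}}
As in \cite{BO,Ch}, we build $H$ as an increasing union of quasiconvex free subgroups. The new step is to add many generators at once, so that the density drops by a controlled factor while the quasiconvexity constant grows by a bounded amount. We take this step whenever the density exceeds $\la^{-n}f(n)$ at the current radius $n$.

Put $D=100\delta$. Below, $\rho\geq D$ is an integer, and the constants $c_i$ depend neither on $\rho$ nor on $H$. Let $H$ be $(\rho-D)$-quasiconvex. For $u\in G$ with $\hgt(u)\geq\rho-3\delta$ we define the cone
$$\Omega(u)=\{z\in G : (h,z)_u\leq3\delta\text{ for all }h\in H\}.$$

\begin{lemm}\label{cones}
(i) If $p\in H$ is nearest to $u$ and $z\in G$ satisfies $(p,z)_u\leq2\delta$, then $z\in\Omega(u)$.

(ii) If $z\in\Omega(u)$, then $\hgt(z)\geq\hgt(u)+\abs{z-u}-6\delta$.

(iii) For every $M\geq0$ there is $c(M)>0$, independent of $H$ and $\rho$, with the following property. Let $U\subset G$ consist of representatives of distinct cosets with heights in $[\rho-3\delta,\rho+M]$. For all large $n$, at least $c(M)\la^{n-\rho}\#U$ cosets of height at most $n$ meet $\bigcup_{u\in U}\Omega(u)$.
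\end{lemm}
{\bf Proof} (i) For $h\in H$, the distance from $u$ to $[p,h]$ is at least $\hgt(u)-(\rho-D)\geq97\delta$. So $(p,h)_u\geq96\delta$, and (H1) gives $(h,z)_u\leq3\delta$.

(ii) For all $h\in H$ we have $\abs{z-h}\geq\abs{u-h}+\abs{z-u}-6\delta$.

(iii) Fix a set $F$ as in (H4) with $L=6\delta$, and let $\ell_0$ be the largest length in $F$. Put $m=n-\rho-M-\ell_0$. Let $u\in U$, let $p$ be as in (i), and let $b\in B_m$. Choose $r\in F$ with $(u^{-1}p,r)\leq\delta$ and $(b,r^{-1})\leq\delta$. Lemma \ref{chain}(i), applied to $p,u,ur,urb$, gives $(p,urb)_u\leq2\delta$. So $z=urb$ lies in $\Omega(u)$ and has height at most $n$. We obtain at least $\frac13\#U\cdot\#B_m$ pairs $(u,z)$.

Suppose that two pairs $(u,z)$ and $(u',z')$ satisfy $z=hz'$ with $h\in H$. Then $z\in\Omega(u)\cap\Omega(hu')$. Both $u$ and $hu'$ are within $4\delta$ of $[o,z]$. By (ii) and the triangle inequality, their distances to $z$ differ by at most $M+9\delta$. Hence $\abs{u-hu'}\leq M+25\delta$. Given $z$, the element $hu'$ determines $u'$, $h$ and $z'$. So each coset $Hz$ arises from at most $\#B_{M+25\delta}$ pairs. $\Box$

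\medskip
Lemma \ref{annuli} and lemma \ref{cones}(iii) with $M=0$ give the following.

\begin{coro}\label{density}
If $H$ is $(\rho-D)$-quasiconvex, then
$$c(0)a_H(\rho)\leq\la^\rho\Delta(H)\leq c_1a_H(\rho).$$
\end{coro}

In particular, $f_H(n)\asymp\la^n$ for a quasiconvex subgroup of infinite index, as in \cite[corollary 3.10]{Ch}. We will need the fact that the constants in corollary \ref{density} are uniform.

\begin{defn}
A subgroup is \emph{$\rho$-tame} if it is free and $(\rho-D)$-quasiconvex, and its non-trivial elements have stable length at least $D$. If $\abs z\geq\rho$, a \emph{gate} of $z$ is the point at distance $\rho$ from $o$ on a geodesic $[o,z]$.
\end{defn}

Given elements $\ga_1,\dots,\ga_k$, we regard $\ga_1^{\pm1},\dots,\ga_k^{\pm1}$ as $2k$ distinct letters. For each letter $\ga$ we choose a geodesic $[o,\ga]$, in such a way that $[o,\ga^{-1}]=\ga^{-1}[\ga,o]$. We denote the gate on $[o,\ga]$ by $x_\ga$.

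\begin{lemm}\label{combination}
Let $H$ be $\rho$-tame and $k\geq 1$. Suppose that for all letters $\ga,\ga'$ and all $h\in H$:

(a) $\hgt(\ga)\geq\abs\ga-6\delta$;

(b) $2\rho+D\leq\abs\ga\leq2\rho+M$;

(c) $\abs{hx_\ga-x_{\ga'}}\geq D$, unless $h=1$ and $\ga,\ga'$ are the same letter.

\noindent Then $H'=\langle H,\ga_1,\dots,\ga_k\rangle$ has the following properties.

(i) $H'=H*\langle\ga_1\rangle*\dots*\langle\ga_k\rangle$, and $H'$ is $\rho'$-tame for $\rho'\geq\rho+M/2+2D$.

(ii) Distinct cosets of $H$ that meet $B_\rho$ lie in distinct cosets of $H'$.

(iii) Let $z$ be shortest in $Hz$, with $\abs z\geq\rho$. If a gate of $z$ is at distance at least $D$ from all the points $hx_\ga$, then $\abs{z-w}>\abs z+D$ for all $w\in H'\setminus H$.

(iv) $\Delta(H')\geq\Delta(H)-c_2k\la^{-\rho}$.
\end{lemm}
{\bf Proof} Heights refer to $H$ unless we say otherwise. Suppose that $\hgt(z)\geq\abs z-6\delta$. Let $x$ be the gate on $[o,z]$, let $z'$ lie between $x$ and $z$, and let $\hgt(y)\leq\rho$. Then
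\begin{equation}\label{corner}
(y,z')_x\leq9\delta.
\end{equation}
Indeed, put $t=(y,z')_x$. The points of $[x,y]$ and $[x,z']$ at distance $t$ from $x$ are within $\delta$ of each other. The first has height at most $\rho+2\delta$ by (\ref{convex}), and the second has height at least $\rho+t-6\delta$.

Consider a product $w=h_0\beta_1h_1\dots\beta_mh_m$ with $m\geq1$. Here the $\beta_i$ are letters, $h_i\in H$, and $h_i\neq1$ whenever $\beta_{i+1}=\beta_i^{-1}$. Put
$$w_i=h_0\beta_1\dots h_{i-1},\qquad p_i=w_ix_{\beta_i},\qquad q_i=w_i\beta_ix_{\beta_i^{-1}}.$$
The points $p_i,q_i$ lie on $w_i[o,\beta_i]$. By (b) we have $\abs{p_i-q_i}\geq D$, and by (c) we have $\abs{q_i-p_{i+1}}\geq D$. Let $y,y'$ have height at most $\rho$. By (a) and translates of (\ref{corner}), the sequence
\begin{equation}\label{broken}
y,\ p_1,\ q_1,\ \dots,\ p_m,\ q_m,\ wy'
\end{equation}
satisfies the hypotheses of lemma \ref{chain} with $\kappa=9\delta$. Therefore
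\begin{equation}\label{far}
\abs{y-wy'}\geq(2m-1)D-40m\delta=(160m-100)\delta>0.
\end{equation}
This proves (ii) and the free product decomposition, with infinite cyclic factors $\langle\ga_i\rangle$.

An element of $H'$ that is not conjugate into $H$ is conjugate to a cyclically reduced product $w$. Applying (\ref{far}) to the powers of $w$, we get $\norm w\geq160\delta\geq D$. Next take $y=y'=o$. Each segment $[p_i,q_i]$ is within $\rho+M/2$ of $H'o$. By (\ref{convex}), the other segments of (\ref{broken}) are within $\rho+2\delta$ of $H'o$. Lemma \ref{chain}(iii) shows that $H'$ is $(\rho+M/2+14\delta)$-quasiconvex. This completes (i).

For (iii), let $x$ be the given gate. By (\ref{corner}), lemma \ref{chain} also applies to $z,x,p_1,q_1,\dots,q_m,w$. Condition (a) gives $\abs{q_m-w}\geq\rho-6\delta$. Hence
$$\abs{z-w}\geq(\abs z-\rho)+2mD+(\rho-6\delta)-20(2m+1)\delta\geq\abs z+134\delta.$$

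For (iv), choose a shortest element $z$ and a gate of $z$ for each coset of height between $\rho$ and $n$. If this gate is within $D$ of some $hx_\ga$, then $h^{-1}z$ is within $n-\rho+D$ of $x_\ga$. This happens for at most $2k\,\#B_{n-\rho+D+\delta}\leq c_2k\la^{n-\rho}$ cosets. The remaining cosets lie in distinct cosets of $H'$. Indeed, if $z=wz'$ with $w\in H'\setminus H$, then (iii) gives $\abs{z'}=\abs{z-w}>\abs z$, and by symmetry $\abs z>\abs{z'}$. Thus $f_{H'}(n)\geq f_H(n)-f_H(\rho)-c_2k\la^{n-\rho}$, and (iv) follows. $\Box$

\begin{lemm}\label{brake}
There are an integer $T\geq3D$ and constants $c_3$ and $\theta\in(0,1)$ with the following property. Let $H$ be $\rho$-tame, with $\la^\rho\Delta(H)\geq c_3$. Let $P$ be a set of at most three elements, each of length at least $\rho$ and shortest in its coset. Then $H$ is a free factor of a $(\rho+T)$-tame subgroup $H'$ such that:

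(i) $\frac12\Delta(H)\leq\Delta(H')\leq\theta\Delta(H)$;

(ii) distinct cosets of $H$ that meet $B_\rho$ lie in distinct cosets of $H'$;

(iii) $\abs{z-w}>\abs z+D$ for all $z\in P$ and $w\in H'\setminus H$.
\end{lemm}
{\bf Proof} Step 1. We choose the new generators. Fix $\varepsilon>0$ with $5\varepsilon c_1\#B_{3D}\leq1$ and $2\varepsilon c_2\leq1$. Put $c_3=1/\varepsilon$, $N=\la^\rho\Delta(H)$ and $k=\lfloor\varepsilon N\rfloor$. Then $k\geq1$ and $k\geq\varepsilon N/2$.

By lemma \ref{annuli}, at least $N/c_1\geq(2k+3)\#B_{3D}$ cosets have height in $(\rho-3\delta,\rho]$. At most $\#B_{3D}$ cosets come within $2D$ of a given point. So we can choose successively elements $u_1,v_1,\dots,u_k,v_k$, shortest in their cosets and with lengths in $(\rho-3\delta,\rho]$, whose $H$-orbits are at distance at least $2D$ from each other and from a chosen gate of each $z\in P$.

Fix a set $F$ as in (H4) with $L=2D$, and let $\ell$ be the largest length in $F$. Choose $r_i\in F$ with $(u_i^{-1},r_i)\leq\delta$ and $(v_i^{-1},r_i^{-1})\leq\delta$, and put $\ga_i=u_ir_iv_i^{-1}$.

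\medskip
Step 2. We check the hypotheses of lemma \ref{combination}, dropping the index $i$. Lemma \ref{chain}, applied to $o,u,ur,\ga$ with $\kappa=\delta$, gives
$$(o,\ga)_u\leq2\delta,\qquad\abs\ga\geq\abs u+\abs r+\abs v-8\delta\geq2\rho+D.$$
So (b) holds with $M=\ell$. By lemma \ref{cones} we have $\ga\in\Omega(u)$ and $\hgt(\ga)\geq\abs u+\abs{\ga-u}-6\delta$, which gives (a). Since $(u,\ga)\geq\abs u-2\delta\geq\rho-5\delta$, condition (H2) gives $\abs{x_\ga-u}\leq8\delta$. The same holds for $\ga^{-1}=vr^{-1}u^{-1}$ and $v$. Hence (c) holds for distinct letters. For equal letters it follows from $\norm h\geq D$. The chosen gates of the elements of $P$ are also at distance at least $D$ from all the points $hx_\ga$.

Let $H'=\langle H,\ga_1,\dots,\ga_k\rangle$ and $T=\lceil\ell/2\rceil+2D$. Lemma \ref{combination} gives all our claims except the upper bound in (i).

\medskip
Step 3. We show that the density drops. Put $u^*=ur=\ga v$. Then $u^*\in\Omega(u)$, so $\rho+2D-9\delta\leq\hgt(u^*)\leq\rho+\ell$. For $z\in\Omega(u^*)$, lemma \ref{cones}(ii) gives
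$$\abs{\ga^{-1}z}\leq\abs v+\abs{z-u^*}\leq\rho+\abs{z-u^*}<\hgt(z).$$
So $Hz$ does not have the least height among the cosets of $H$ inside $H'z$. The elements $u_i^*$ represent at least $k/3$ distinct cosets, because $r_i$ takes at most three values. By lemma \ref{cones}(iii), for large $n$ we have
$$f_{H'}(n)\leq f_H(n)-\tfrac13c(\ell)k\la^{n-\rho}.$$
Thus $\Delta(H')\leq(1-\varepsilon c(\ell)/6)\Delta(H)$. $\Box$

\medskip
{\bf Proof of theorem \ref{generalH}} Choose $\mu\in(1,\la)$ such that $\alpha=(\la/\mu)^T$ satisfies $\theta\alpha^3\leq1$. Let $H_0=\{1\}$ and let $\rho_0\geq D$ be a large integer. Multiply $f$ by a constant so that $f(\rho_0)=\la^{\rho_0}\Delta(H_0)$. If $\rho_0$ is large enough, then
\begin{equation}\label{start}
f(\rho_0)\geq c_3,\qquad\sum_{n\geq\rho_0}\frac{c_2}{f(n)}\leq\frac14.
\end{equation}
We construct integers $\rho_0<\rho_1<\dots$ and $\rho_j$-tame subgroups $H_j$, each a free factor of the next. We will keep the ratio $q_j=\la^{\rho_j}\Delta(H_j)/f(\rho_j)$ in $[\frac14,\alpha^3]$. There are two kinds of steps.

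In an \emph{ordinary step} we put $\rho_{j+1}=\rho_j+T$. If $q_j\leq1$, we put $H_{j+1}=H_j$. If $q_j>1$, we obtain $H_{j+1}$ from lemma \ref{brake}, which applies by (\ref{start}). The set $P$ is specified below.

In a \emph{closing step} we put $\rho_{j+1}=\rho_j+2T$ and add one generator by lemma \ref{combination}, with $M=2T+D$. The result is $\rho_{j+1}$-tame because $T\geq3D$. A closing step will always follow an ordinary one.

\medskip
Step 1. We bound $q_j$. Increasing $\rho$ by $1$ multiplies $\la^\rho/f(\rho)$ by a number in $[1,\la/\mu]$. So an ordinary step with $q_j\leq1$ gives $q_j\leq q_{j+1}\leq\alpha$. An ordinary step with $1<q_j\leq\alpha^3$ gives $\frac12\leq q_{j+1}\leq\theta\alpha^4\leq\alpha$. A closing step starts with $q_j\leq\alpha$ and gives
$$q_j-c_2/f(\rho_j)\leq q_{j+1}\leq\alpha^3.$$
Since $q_0=1$, it follows from (\ref{start}) that $\frac14\leq q_j\leq\alpha^3$ at every stage. In particular, $H_j$ has infinite index.

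\medskip
Step 2. We specify the steps. We list the elements of infinite order of $G$ and devote finitely many steps to each in turn. Suppose that the turn of $x$ starts at stage $i$. By lemma \ref{fixed}, some conjugate $x'$ of $x$ lies outside $H_i$. Let $v$ be shortest in $H_ix'$.

If $H_i$ contains a positive power of $x$, put $P_0=\{v\}$. Make ordinary steps, at least one, until $\rho_j\geq\abs v$.

Otherwise, use corollary \ref{long} to choose $t>0$ such that all elements of $H_ix^tH_i$ have stable length at least
$$L=2\max\{\rho_i,\abs v\}+2T+D.$$
Let $\ga$ be a shortest element of this double coset, and put $P_0=\{v,\ga,\ga^{-1}\}$. Make ordinary steps until the first stage $j$ with $\abs\ga<2\rho_j+2T+D$. Since $\abs\ga\geq L$, we then have $j>i$, $\abs\ga\geq2\rho_j+D$ and $\rho_j\geq\abs v$.

In both cases, at an ordinary step from stage $j'$ we take for $P$ the elements of $P_0$ of length at least $\rho_{j'}$. By lemma \ref{brake}(iii) and induction, they are shortest in their cosets of $H_{j'}$, as required. The same lemma keeps $v$ outside the subgroup while $v\in P$. Once $\rho_{j'}\geq\abs v$, parts (ii) of lemmas \ref{combination} and \ref{brake} keep $v$ outside forever.

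In the second case we finish the turn by a closing step that adds $\ga$. By lemma \ref{brake}(iii),
\begin{equation}\label{protected}
\abs{\ga^{\pm1}-w}>\abs\ga+D\qquad\text{for all } w\in H_j\setminus H_i.
\end{equation}
Conditions (a) and (b) of lemma \ref{combination} hold, and so does (c) for equal letters. Suppose that $\abs{hx_\ga-x_{\ga^{-1}}}<D$ for some $h\in H_j$. Then $\abs{\ga^{-1}-h}<(\abs\ga-\rho_j)+D+\rho_j$, so $h\in H_i$ by (\ref{protected}). Hence $\ga h\in H_ix^tH_i$. But
$$\abs{\ga hx_\ga-x_\ga}<D+\abs{\ga x_{\ga^{-1}}-x_\ga}=D+\abs\ga-2\rho_j<2T+2D\leq L,$$
a contradiction. So (c) holds, the closing step is possible, and $x^t\in H_{j+1}$.

\medskip
Step 3. Let $H=\bigcup H_j$. It is free and satisfies the Burnside condition. It is torsion-free and omits a conjugate of every element of infinite order, so its normal core is trivial.

By parts (ii) of lemmas \ref{combination} and \ref{brake}, $f_H(n)=f_{H_j}(n)$ for $n\leq\rho_j$. Corollary \ref{density} and Step 1 give $a_H(\rho_j)\asymp f(\rho_j)$. We have $f_H(\rho_j)\geq a_H(\rho_j)$, and lemma \ref{annuli} gives
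$$f_H(\rho_{j+1})-f_H(\rho_j)\leq c_1\la^{2T}a_H(\rho_j).$$
Since $f$ grows at least geometrically, summation shows that $f_H(\rho_j)\asymp f(\rho_j)$. Both functions are monotone, and $f(\rho_{j+1})\leq\la^{2T}f(\rho_j)$. Hence $f_H\asymp f$. $\Box$

\section{Proof of theorem \ref{mainH} and corollaries \ref{manifolds} and \ref{modules}}
In this section $G$ is cubulated, and $\QQ$ and $G_0$ are as in theorem \ref{special}. We write an admissible function, up to $\asymp$, as a sum of functions that grow at the maximal rate for a while and then stop. Each summand is realized by a finite action, and these actions are attached to a ray.

The finite actions come from the reflection construction of Scott \cite{Sco}, in its cubical form \cite{Hag,HW}. What matters here is that the index is optimal up to a constant.

\begin{lemm}\label{finite}
Let $C$ be a quasiconvex subgroup of $G_0$. There are subgroups $C\leq K_R\leq G_0$, for $R\geq0$, with $[G_0:K_R]=O(\la^R)$ and with the following property: if $g,g'\in G_0\cap B_R$ and $K_Rg=K_Rg'$, then $Cg=Cg'$.
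\end{lemm}
{\bf Proof} Let $W$ be the right-angled Coxeter group generated by the colours, in which two colours commute if they occur on adjacent sides of a square. Fix a vertex $y_0$ of $\QQ$. For $g\in G_0$, let $\omega(g)\in W$ be the product of the colours along a path from $y_0$ to $gy_0$. Since $\QQ$ is simply connected and $G_0$ preserves colours, $\omega$ is a well-defined homomorphism.

By (\ref{convex}) and (H3), the sets $CB_Ro$ are quasiconvex in $\XX$, uniformly in $R$. By stability of quasigeodesics, the sets $CB_Ry_0$ are uniformly quasiconvex in $\QQ$. Let $Y$ be the convex hull of $CB_Ry_0$. It is $C$-invariant, and by theorem \ref{hull} it has $O(\la^R)$ orbits of vertices.

For a vertex $y\in Y$ and a colour $c$, let $y\cdot c$ be the other end of the edge of $Y$ of colour $c$ at $y$. This edge is unique by (S1). If there is no such edge, put $y\cdot c=y$. We check that this defines an action of $W$. Each colour acts as an involution. Let $c$ and $c'$ be distinct commuting colours. If $Y$ has edges of both colours at $y$, they span a square by (S2). The square lies in $Y$ by convexity, and so $y\cdot cc'=y\cdot c'c$. If $Y$ has only the edge of colour $c$ at $y$, the same reasoning shows that it has no edge of colour $c'$ at $y\cdot c$. Then both products equal $y\cdot c$. If $Y$ has neither edge, both products equal $y$.

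This action commutes with $C$, so $G_0$ acts through $\omega$ on the set of $C$-orbits of vertices of $Y$. Let $K_R$ be the stabilizer of $Cy_0$. If $g\in G_0$ and $gy_0\in Y$, then $y_0\cdot\omega(g)=gy_0$, because $Y$ is connected. Since $G_0$ acts freely on $\QQ$, the lemma follows. $\Box$

\medskip
The next argument goes back to Lubotzky \cite{Lub}.

\begin{lemm}\label{splitting}
Some subgroup $G_1$ of finite index in $G_0$ is an HNN extension $\langle A,t\mid t^{-1}Ct=C'\rangle$, with $C$ quasiconvex and of infinite index, and has the following further property. There are $t_1,\dots,t_4\in A$, a finite generating set $\Sigma\subset A\cup\{t\}$ containing $t,t_1,\dots,t_4$, and a homomorphism $\pi$ from $G_1$ onto a free group of rank $4$. It sends $t_1,\dots,t_4$ to a basis and kills $C$ and the rest of $\Sigma$.
\end{lemm}
{\bf Proof} The hyperplanes of one colour are disjoint, so they are the edges of a tree. The group $G_0$ acts on this tree without inversions and transitively on edges. The edge stabilizers are quasiconvex. The distance between two vertices of $\QQ$ is the sum of the distances between their images in these trees. So one of the trees, $\mathcal T$, is unbounded. By edge-transitivity it has no leaves. It is not a line: otherwise an edge stabilizer would be normal and of infinite index, hence trivial by lemma \ref{fixed}, and $G_0$ would be virtually cyclic.

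Choose one vertex of $\mathcal T$ in each orbit. Choose three edges at this vertex, or two if its valence is $2$. By lemma \ref{finite}, every edge stabilizer is an intersection of subgroups of finite index. So some normal subgroup $G'$ of finite index in $G_0$ puts distinct chosen edges in distinct orbits. The finite graph $G'\backslash\mathcal T$ has all valences at least $2$, and one at least $3$. Its fundamental group therefore has rank at least $2$. A finite cover of this graph corresponds to a subgroup $G_1$ of finite index, and we choose the cover to have rank at least $5$.

Take five of the stable letters of the graph of groups $G_1\backslash\mathcal T$, and call them $t,t_1,\dots,t_4$. Let $C$ be the edge group of $t$. Let $\Sigma$ consist of all stable letters and finitely many elements of vertex groups. Let $\pi$ kill the vertex groups and all stable letters except $t_1,\dots,t_4$. $\Box$

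\medskip
We fix these data. Lengths are still measured in $\XX$. Shortest words in $\Sigma^{\pm1}$ give uniform quasigeodesics. So there is $K$ such that every letter has length at most $K$, every $g\in G_1$ is a product of at most $K\abs g+K$ letters, and
\begin{equation}\label{morse}
\abs{w_1}+\abs{w_2}\leq\abs{w_1w_2}+K\qquad\text{whenever } w_1w_2\text{ is a shortest word.}
\end{equation}
On a transitive $G_1$-set we use the distance $d(x,y)=\min\{\abs g : g\in G_1,\ xg=y\}$. Paths are taken in the Schreier graph with respect to $\Sigma$.

\begin{defn}
A \emph{block} is a finite transitive $G_1$-set $Z$ with a point $p$ fixed by $C$, called its \emph{port}. We write $f_Z(n)$ for the number of points within distance $n$ of $p$. A \emph{rail} is a transitive action of $G_1$ on $I=\{0,\dots,N\}$ or $I=\NN$ that factors through $\pi$, in which every letter moves every point by at most $1$.
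\end{defn}

The set $V_R=(K_R\cap G_1)\backslash G_1$ is a block, whose port is the trivial coset. Lemma \ref{finite}, corollary \ref{density} for $C$, and remark \ref{index} give
\begin{equation}\label{blockgrowth}
f_{V_R}(n)\asymp\la^{\min\{n,R\}}\qquad\text{uniformly in } n,R\geq0.
\end{equation}

Finite rails of every length exist: let $t_1$ and $t_2$ swap alternate pairs of neighbours, and let $t_3,t_4$ act trivially. The first Grigorchuk group is a torsion group with four generators \cite{Gri}. The Schreier graph of its action on the orbit of the boundary point $111\dots$ of the binary tree is a ray, with loops and multiple edges \cite{BG}. This gives a rail on $\NN$ on which every element of $G_1$ acts with finite order. We call it the \emph{main rail}.

Let $I$ be a rail, and let $(Z_i,p_i)$ be blocks indexed by a subset $J\subset I$. We \emph{attach} the blocks as follows. On the disjoint union $X=I\sqcup\bigsqcup Z_i$, keep the action of $A$. Let $t$ act by first swapping $i$ with $p_i$ for all $i\in J$, and then acting as before. The swaps commute with $C$, so the relations of $G_1$ hold. In the Schreier graph, the $t$-edge from $p_i$ to $p_it$ and the $t$-loop at $i$ are replaced by the path $p_i\to i\to p_it$. Nothing else changes. So $X$ is transitive, and we measure its growth $f_X$ from the point $0$. If $I$ is finite, then $X$ is a block with port $0$.

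Attaching blocks may change distances along the rail. To allow for this, let $e_i$ be the distance from $0$ to $i$ when only the blocks with indices less than $i$ are attached. Thus we may choose $Z_i$ after $e_i$ is known.

\begin{lemm}\label{attach}
There is $K_1$, independent of the rail and the blocks, such that:

(i) $e_0=0$, $e_{i+1}\leq e_i+K_1$, and $e_{i'}-e_i\geq(i'-i)/K_1-K_1$ for $i'\geq i$;

(ii) for all real $n$,
$$\sum_{i\in J}f_{Z_i}(n-e_i-K_1)\leq f_X(n)\leq\#\{i\in I : e_i\leq n+K_1\}+\sum_{i\in J}f_{Z_i}(n-e_i+K_1).$$
\end{lemm}
{\bf Proof} Let $d_i=d(0,i)$ in $X$. Until its first visit to $i$, a word read from $0$ follows the same path in $X$ and in the action that defines $e_i$. Applying (\ref{morse}) to this prefix in each of the two actions, we get $\abs{d_i-e_i}\leq K$. Clearly $d_{i+1}\leq d_i+K$. A path from $0$ to $i'$ passes through $i$ and then has at least $i'-i$ further edges. So (\ref{morse}) gives $d_{i'}\geq d_i+(i'-i)/K-1-K$. This proves (i).

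For $y\in Z_i$, let $d'(y)$ be the distance from $p_i$ to $y$ in the original block. A path from $0$ to $y$ in $X$ passes through $i$. After its last visit to $i$, it steps to $p_i$ or $p_it$ and then follows original edges of $Z_i$. By (\ref{morse}), $d(0,y)\geq d_i+d'(y)-2K$. Conversely, take a shortest word for an element that realizes $d'(y)$. Consider the part of its path after the last crossing of the replaced edge, or the whole path if there is no crossing. This part survives in $X$ and starts at a neighbour of $i$. So $d(0,y)\leq d_i+d'(y)+2K$. Summing over the blocks and the rail gives (ii). $\Box$

\medskip
{\bf Proof of theorem \ref{mainH}} We may assume that $f(n)=s(0)+\dots+s(n)$, with $s$ as in (\ref{adm}). Then
\begin{equation}\label{regular}
n+1\leq f(n)\leq f(n+1)\leq(1+\la)f(n).
\end{equation}
The sequence $\la^{-n}s(n)$ is non-increasing. If its limit is positive, then $f(n)\asymp\la^n$ and theorem \ref{generalH} applies. So we assume that the limit is $0$.

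We may also assume that $s$ is unbounded. Indeed, if $s$ is bounded, choose a rapidly increasing sequence of integers $n_k\geq\la^k$. Replace $s$ by the sequence that equals $\la^m$ at $n_k+m$ for $0\leq m\leq k$, and equals $1$ elsewhere. Its partial sums are again $\asymp n+1$.

\medskip
Step 1. We decompose $f$. For $\tau\in\NN$, the integers $m\geq0$ with $s(\tau+m)\geq\la^m$ form a finite interval $\{0,\dots,R(\tau)\}$. The function $R$ is unbounded, because $s$ is. The definition gives
\begin{equation}\label{later}
R(\tau')\geq R(\tau)-(\tau'-\tau)\qquad\text{for }\tau'\geq\tau.
\end{equation}
Put $\psi_\tau(n)=\la^{\min\{n-\tau,R(\tau)\}}$ for $n\geq\tau$, and $\psi_\tau(n)=0$ for $n<\tau$. Replacing each term by a geometric sum and setting $i=\tau+m$, we get
\begin{equation}\label{sum}
\sum_\tau\psi_\tau(n)\asymp\sum_{i\leq n}\ \sum_{\substack{0\leq m\leq i\\ \la^m\leq s(i)}}\la^m\asymp\sum_{i\leq n}\min\{\la^i,s(i)\}\asymp f(n).
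\end{equation}
The last relation holds because $s(i)\leq s(0)\la^i$.

\medskip
Step 2. We construct the action. By (\ref{blockgrowth}) and (\ref{sum}), we want a copy of $V_{R(\tau)}$ at distance about $\tau$ from the base point. We put these copies on finite side rails, so that long stretches of the main rail stay untouched.

Fix an integer $N\geq2K_1^2$. For $j=0,1,\dots$ we attach a block $Z_j$ at the point $2^j$ of the main rail. Suppose that $Z_0,\dots,Z_{j-1}$ have been chosen. They determine the number $T_j=e_{2^j}$ of the main rail. Take a finite rail $\{0,\dots,N2^j\}$ and attach a block at each of its points, from left to right. When the point $i$ is reached, the number $e_i$ of this finite rail is known. We put $\tau_{j,i}=\lfloor T_j+e_i\rfloor$ and attach a copy of $V_{R(\tau_{j,i})}$. The result is $Z_j$. Let $X$ be the main rail with all the $Z_j$ attached, and let $H\leq G_1$ be the stabilizer of its point $0$.

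\medskip
Step 3. We compute the growth. By lemma \ref{attach}(i), the numbers $T_j+e_i$ for a fixed $j$ start at $T_j$ and increase by at most $K_1$ at a time. The last one is at least
$$T_j+N2^j/K_1-K_1\geq T_j+K_12^j\geq T_{j+1}.$$
Also $T_0\leq K_1$ and $T_j\to\infty$. So there is an integer $K_2$ such that every interval $[\tau,\tau+K_2]$ with $\tau\geq0$ contains some $\tau_{j,i}$.

The same lemma shows that, for a fixed $j$, each integer occurs a bounded number of times among the $\tau_{j,i}$. These numbers lie between $2^j/K_1-K_1-1$ and $(N+1)K_12^j$. So each integer occurs a bounded number of times in total.

Put $\Psi=\sum_{j,i}\psi_{\tau_{j,i}}$. Bounded multiplicity and (\ref{sum}) give $\Psi=O(f)$. If $\tau\leq\tau'\leq\tau+K_2$, then $\psi_\tau(n)\leq\la^{K_2}\psi_{\tau'}(n+K_2)$ by (\ref{later}). Hence $f(n)=O(\Psi(n+K_2))$.

Now apply lemma \ref{attach}(ii) to the finite rails and then to the main rail, and use (\ref{blockgrowth}). On a finite rail, the term that counts rail points is at most the sum over the blocks, since every point carries a block. On the main rail this term is $O(n+1)$. So there are $c>0$ and an integer $K_3$ such that
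$$c\,\Psi(n-K_3)\leq f_X(n)\leq c^{-1}\big(\Psi(n+K_3)+n+1\big).$$
By (\ref{regular}) we get $f_X\asymp f$, and by remark \ref{index} we get $f_H\asymp f$.

\medskip
Step 4. We check the Burnside condition. Let $g\in G_1$ be represented by a word $w$ with $l$ letters, and let $q$ be its order on the main rail before any block is attached. Suppose that the points $0\cdot g^k$ of $X$, for $k\geq0$, are all distinct. The blocks are finite, so the path from $0$ labelled $www\dots$ visits every point of the main rail. Choose $j\geq 1$ with $2^{j-1}>(q+1)l$. Some point $0\cdot g^k$ is within $l$ edges of the point $3\cdot2^{j-1}$. The path labelled $w^q$ from $0\cdot g^k$ stays strictly between $2^j$ and $2^{j+1}$, where the action has not been changed. So this path is closed, a contradiction. Hence a positive power of $g$ lies in $H$. Finally, every element of $G$ has a positive power in $G_1$.

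\medskip
Step 5. The normal core of $H$ in $G$ lies in $G_1$ and acts trivially on $X$. Let $g\in G_1$ be non-trivial and represented by a word $w$. It has infinite order. By lemma \ref{fixed}, there is a path labelled $w$ in the infinite set $C\backslash G_1$ that has distinct ends and avoids the trivial coset. By lemma \ref{finite}, for all large $R$ its image in $V_R$ has distinct ends and avoids the port. The radii $R(\tau_{j,i})$ are unbounded, by (\ref{later}) and Step 3. So such a path occurs in $X$, and $g$ acts non-trivially. Thus the core is trivial. $\Box$

\medskip
{\bf Proof of corollary \ref{manifolds}} The group $G=\pi_1(M)$ is cubulated \cite{BW,KM}. Take $\XX=\mathbb H^3$, so that $\la=e^2$. The cover $H\backslash\mathbb H^3$ is tiled by copies of a compact fundamental domain, one for each coset of $H$. Hence the volume of a ball of radius $n\geq1$ lies between constant multiples of $f_H(n-K')$ and $f_H(n+K')$, for some $K'$. By lemma \ref{annuli} it is $\asymp f_H(n)$. Now apply proposition \ref{necessary} and theorem \ref{mainH}. The statement about closed geodesics is the Burnside condition. $\Box$

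\medskip
{\bf Proof of corollary \ref{modules}} Let $V=v\,k[G]$ be infinite-dimensional, and let $V(n)$ be the span of $vB_n$, where lengths are word lengths. The growth function is $\dim V(n)$. Put $a(n)=\dim V(n)/V(n-1)$, which is at least $1$. The space $V(n+m)$ is spanned by $V(n)B_m$, so $a(n+m)\leq a(n)\#B_m$. The proof of proposition \ref{necessary} now shows that $\dim V(n)$ is admissible. Conversely, the permutation module of an action has the same growth function as the action, so theorem \ref{main} applies. $\Box$

\end{document}
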